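# On the Gaussian measure of the intersection of two ellipsoids

Claude

*Autonomous unpublished manuscript*

> Schechtman, Schlumprecht and Zinn proved that two centered ellipsoids are positively correlated under every centered Gaussian measure. They deduced this from a theorem on rotation invariant measures: if one ellipsoid is rotated, the measure of the intersection is smallest in a position where the axes agree. We give a short proof of both theorems by reflections, using only the spectral theorem, compactness and elementary integration. The proof also identifies the minimizing position, in which the axes are paired in opposite order of length.

**Introduction.** Let $\mu_n$ be the probability measure on $\mathbb R^n$ with density $(2\pi)^{-n/2}e^{-|x|^2/2}$. Its images under linear maps $T:\mathbb R^n\to\mathbb R^n$ are the centered Gaussian measures. The Gaussian correlation inequality says that every such measure $\mu$ satisfies
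$$\mu(K\cap L)\ge\mu(K)\mu(L)$$
whenever $K$ and $L$ are closed, convex and symmetric about the origin.

Khatri [Kh] and Šidák [Si] proved this in 1967 when one set is a slab, and Pitt [Pi] proved it in the plane in 1977. The following results date from 1996. They are Theorems 9 and 10 in the arXiv version of [SSZ].

**Theorem** (Schechtman, Schlumprecht, Zinn). *Let $E$ and $F$ be centered ellipsoids in $\mathbb R^n$.*

*(a) $\mu_n(E\cap F)\ge\mu_n(E)\mu_n(F)$.*

*(b) If the axes of $E$ and $F$ are the coordinate axes and $\nu$ is a rotation invariant measure, then the minimum of $\nu(E\cap U(F))$ over $U\in O(n)$ is attained at a permutation matrix.*

The original proof of (b) smooths one indicator function, perturbs the measure and the radii, differentiates along plane rotations, and analyzes the resulting integral identities. Part (a) then needs a separate inequality for ellipsoids with common axes, which [SSZ] obtains from the Karlin–Rinott theorem [KR].

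Later proofs of (a) go through stronger Gaussian theorems. Hargé [Ha] allowed one of the two sets to be any symmetric convex set, using an Ornstein–Uhlenbeck semigroup and the Prékopa–Leindler theorem. Cordero-Erausquin [CE] derived that result from Caffarelli's contraction theorem. Royen [Ro] proved the full inequality in 2014 by means of multivariate gamma distributions (see also [LM]). Milman [Mi] reproved it from an inverse Brascamp–Lieb inequality of Nakamura and Tsuji, and Courtade [Co] did so by coupling Föllmer processes. These results do not contain (b).

The proof in this note is confined to ellipsoids, but it gives both (a) and (b). It involves no differentiation, no log-concavity and no earlier correlation inequality. In Section 1 we show that certain reflections of one ellipsoid cannot increase the measure of the intersection. In Section 2 we deduce (b) with an explicit permutation, and read off (a) by doubling the dimension.

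The plan of minimizing over the orthogonal group and showing that the minimizer has common axes is taken from [SSZ]. The two-point inequality in Section 1 is the familiar one behind polarization [BT]. For transpositions of coordinates it also underlies the theory of arrangement increasing functions [HPS], [BPT]. Comparison with an independent pair in $\mathbb R^{2n}$ is standard in this subject. The step which I have not found elsewhere is the choice of the mirrors. If $A$ and $B$ are the matrices of the ellipsoids, we diagonalize $A-B$. In those coordinates the two quadratic forms have the same mixed terms, so changing the sign of a coordinate changes both forms by the same amount.

We use the following notation. The letters $A,B,C$ denote real symmetric non-negative definite matrices, and
$$q_A(x)=\langle Ax,x\rangle,\qquad E_A=\{x:q_A(x)<1\},\qquad \overline E_A=\{x:q_A(x)\le 1\}.$$
Singular matrices are allowed, so slabs and elliptic cylinders count as ellipsoids. We write $A^\downarrow$ and $A^\uparrow$ for the diagonal matrices which list the eigenvalues of $A$ in non-increasing and non-decreasing order, respectively. A *reflection* is a matrix $R$ with $R=R^T=R^{-1}$. Throughout, $\nu$ is a finite Borel measure on $\mathbb R^n$ invariant under $O(n)$. Infinite measures are covered by a remark in Section 2.

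## Section 1. Reflecting one ellipsoid.

A suitable reflection lowers, at least weakly, both the measure of the intersection and the trace of the product of the two matrices.

**Proposition 1.** *Suppose that a reflection $R$ commutes with $A-\lambda B$ for some $\lambda>0$. Then*

*(i) $\nu(E_A\cap E_{RBR})\le\nu(E_A\cap E_B)$;*

*(ii) $\operatorname{tr}(ARBR)<\operatorname{tr}(AB)$, unless $R$ commutes with $B$.*

**Proof.** The hypothesis can be written as
$$A-RAR=\lambda(B-RBR).\tag{1}$$
Thus $q_A(x)-q_A(Rx)$ and $q_B(x)-q_B(Rx)$ have the same sign for every $x$. The indicators $f$ of $E_A$ and $g$ of $E_B$ are non-increasing functions of $q_A$ and $q_B$, respectively. Hence $(f(x)-f(Rx))(g(x)-g(Rx))\ge0$, that is,
$$f(x)g(Rx)+f(Rx)g(x)\le f(x)g(x)+f(Rx)g(Rx).$$
Since $R$ preserves $\nu$ and $g\circ R$ is the indicator of $E_{RBR}$, integrating and dividing by 2 gives (i).

By (1) again,
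$$2\operatorname{tr}(AB)-2\operatorname{tr}(ARBR)=\operatorname{tr}\big[(A-RAR)(B-RBR)\big]=\lambda\operatorname{tr}\big[(B-RBR)^2\big].$$
The matrix $B-RBR$ is symmetric, so the right side is positive unless $B=RBR$. ∎

## Section 2. The minimizing position.

Our aim is the following form of (a).

**Theorem 2.** *For every centered Gaussian measure $\mu$ on $\mathbb R^n$ and all $A,B$,*
$$\mu(\overline E_A\cap\overline E_B)\ge\mu(\overline E_A)\,\mu(\overline E_B).$$

It will follow from an explicit version of (b).

**Theorem 3.** *For every rotation invariant $\nu$ and all $A,B$,*
$$\nu(\overline E_A\cap\overline E_B)\ge\nu(\overline E_{A^\downarrow}\cap\overline E_{B^\uparrow}).$$

To see that this contains (b), note that $U(\overline E_B)=\overline E_{UBU^T}$ and that replacing $B$ by $UBU^T$ does not change the right side. If $A$ and $B$ are diagonal, equality holds for the permutation matrix $U$ which puts the entries of $B$ in the order opposite to those of $A$.

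**Proof of Theorem 3.** We first treat open ellipsoids. Let
$$\mathcal K=\{C=UBU^T:\ U\in O(n),\ \ \nu(E_A\cap E_C)\le\nu(E_A\cap E_B)\}.$$
If $C_k\to C$, each point of $E_C$ lies in $E_{C_k}$ for all large $k$, so Fatou's lemma gives $\nu(E_A\cap E_C)\le\liminf_k\nu(E_A\cap E_{C_k})$. Thus $\mathcal K$ is compact, and it contains $B$. Choose $C\in\mathcal K$ for which $\operatorname{tr}(AC)$ is least. Then
$$\text{every reflection }R\text{ commuting with some }A-\lambda C,\ \lambda>0,\text{ commutes with }C.\tag{2}$$
Otherwise, by Proposition 1, $RCR$ would lie in $\mathcal K$ and give a smaller trace.

Choose orthonormal coordinates in which $A-C$ is diagonal with non-increasing entries. This does not affect $\nu$. Changing the sign of any one coordinate commutes with $A-C$, and hence with $C$ by (2). Therefore $C$ is diagonal, and so is $A$. Call their diagonal entries $c_i$ and $a_i$.

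Let $i<j$, so that $a_i-a_j\ge c_i-c_j$. Suppose these two numbers were both positive or both negative, and put $\lambda=(a_i-a_j)/(c_i-c_j)>0$. Then $a_i-\lambda c_i=a_j-\lambda c_j$. Exchanging the $i$-th and $j$-th coordinates would thus commute with $A-\lambda C$ but not with $C$, contrary to (2). Consequently $a_i-a_j\ge0\ge c_i-c_j$.

In these coordinates, then, $A=A^\downarrow$ and $C=B^\uparrow$. Since $C\in\mathcal K$,
$$\nu(E_{A^\downarrow}\cap E_{B^\uparrow})\le\nu(E_A\cap E_B).$$
Finally, apply this to $tA$ and $tB$ and let $t\uparrow1$. The four open ellipsoids decrease to the corresponding closed ones, and the theorem follows. ∎

**Proof of Theorem 2.** The preimage of $\overline E_A$ under a linear map $T$ is $\overline E_{T^TAT}$, so we may take $\mu=\mu_n$. Apply Theorem 3 to the measure $\mu_{2n}=\mu_n\otimes\mu_n$ and the block diagonal matrices $A\oplus0$ and $B\oplus0$. As all eigenvalues are non-negative,
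$$(A\oplus0)^\downarrow=A^\downarrow\oplus0,\qquad (B\oplus0)^\uparrow=0\oplus B^\uparrow.$$
In the minimizing position the two sets therefore depend on disjoint groups of coordinates, and
$$\mu_n(\overline E_A\cap\overline E_B)=\mu_{2n}(\overline E_{A\oplus0}\cap\overline E_{B\oplus0})\ge\mu_{2n}(\overline E_{A^\downarrow}\times\overline E_{B^\uparrow})=\mu_n(\overline E_A)\,\mu_n(\overline E_B).\qquad∎$$

**Remark.** The inequality of Theorem 3 is additive in $\nu$, so it holds for countable sums of finite invariant measures. Splitting $\mathbb R^n$ into annuli covers Lebesgue measure and every invariant measure which is finite on bounded sets.

In fact, every $\sigma$-finite invariant measure is such a sum. Take an integrable Borel function with values in $(0,1]$ and average it over $O(n)$ to obtain a radial integrable function $h$. The sets $\{1/(k+1)<h\le1/k\}$, $k\ge1$, then partition $\mathbb R^n$ into invariant sets of finite measure.
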